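\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hv}{hv}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\title{Symmetrizability of Arbitrarily Varying Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

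\begin{document}
\maketitle

\begin{abstract}
We determine, for every discrete memoryless network with an arbitrarily varying state, whether positive rates are achievable without common randomness. The network may contain relays, feedback and conferencing links, all of which may be noisy and jammed. The answer is a single-letter symmetrizability condition which amounts to finitely many linear programs. If it holds for some source and destination, every nontrivial code has error at least $1/4$. Otherwise all messages can be sent at positive rates. The result covers deterministic codes as well as private randomness at any prescribed set of relays. We deduce Ahlswede's dichotomy for every network in which some node can reach all others. In particular, if random coding connects every node to every other and each node has a message or private randomness, then common randomness does not enlarge the capacity region. We also settle the positivity problem for random codes and for a jammer who knows the channel inputs.
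\end{abstract}

\section{Introduction}

Cooperation between the nodes of a wireless network is usually studied as a means of raising rates. Under unknown interference it can decide whether any communication is possible at all. The standard model for such interference is the Arbitrarily Varying Channel (AVC) \cite{BBT}, whose state is selected for each channel use by a jammer. Ahlswede \cite{A} proved that the deterministic capacity of an AVC is either zero or equal to its random coding capacity. Ericson \cite{E} observed that it is zero if the channel is ``symmetrizable'', and Csisz\'ar and Narayan \cite{CN} proved that there is no other obstruction.

For networks, the corresponding question has been treated one topology at a time. Jahn \cite{J} extended the dichotomy to multiple-access and broadcast channels. For two senders, Gubner \cite{G} found three kinds of symmetrizability, and Ahlswede and Cai \cite{AC} proved his conjecture that they decide whether the capacity region has an interior point. Pereg and Steinberg \cite{PSmac} treated the boundary cases with private randomness at the senders. Wiese and Boche \cite{WB} showed that a single conferencing link makes two of Gubner's conditions irrelevant. Other criteria are known for broadcast channels \cite{HB}, for an AVC with correlated sources \cite{ACcorr}, and for multiple-access channels with Byzantine users \cite{SBDP}. For the relay channel, \cite{PSrelay} gives sufficient conditions and separate necessary ones. Kosut and Kliewer \cite{KK} studied networks of independent point-to-point AVCs and showed how paths that provide common randomness restore a symmetrizable link. To our knowledge, no criterion for general networks was available, even with three nodes.

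This paper gives such a criterion. We allow any finite number of nodes, each of which may send and receive, and an arbitrary joint channel law. The new feature is that the jammer's attack is interactive. He simulates a group of nodes together with everything they would hear. He may silence other nodes, and he may predict nodes which have no randomness. We show that these three devices, applied letter by letter, account for every case of zero capacity. Ahlswede's elimination technique then shows, for a large class of networks, that the whole random coding region can be attained without common randomness.

The direct part does not use the coding theorems cited above. Every node repeatedly reports its entire history, as in the full-information protocols of distributed computing \cite{PSL}. The reports are encoded with the long code of \cite{BGS}, and we list-decode them from large Fourier coefficients in the manner of H{\aa}stad \cite{H}. The main step shows that every report reaching a destination is either true or belongs to a bounded list determined by the state sequence alone. Two executions which the destination cannot distinguish then yield a single-letter attack. The converse is a simulation argument in the tradition of \cite{E} and \cite{FLM}. Related questions for noiseless graphs with corrupted nodes are studied in \cite{SR}.

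Section \ref{sect:setting} contains the model and the theorems. The direct parts are proved in Section \ref{sect:ach} and the converses in Section \ref{sect:conv}. Section \ref{sect:concl} applies the criterion to conferencing encoders and gives examples.

\textit{Notation:} We write $[1,m]$ for $\{1,\ldots,m\}$, $I^c$ for the complement of a set $I$, and $\one[\,\cdot\,]$ for an indicator function. $\mathcal P(\SSS)$ is the set of probability distributions on $\SSS$. Logarithms have base $2$.

\section{Problem Setting}\label{sect:setting}

\subsection{The Main Coding Problems}

Let $\V=[1,m]$ be the set of nodes. Node $v$ has a finite input alphabet $\X_v$ and a finite output alphabet $\Y_v$, either of which may be a singleton. Put $\X=\prod_v\X_v$ and $\Y=\prod_v\Y_v$. For $I\subset\V$, the restriction of $x\in\X$ to $I$ is $x_I\in\X_I$, and likewise for outputs. Let $\SSS$ be a finite state set.

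\begin{defn}
An \emph{arbitrarily varying network} is given by stochastic matrices
\[
 W(y\vert x\vert s):\quad(x,y)\in\X\times\Y,\quad s\in\SSS.
\]
Given the past, the output at time $t$ has the distribution $W(\,\cdot\,\vert x(t)\vert s(t))$.
\end{defn}

We denote the marginal on $\Y_I$ by $W_I(y_I\vert x\vert s)$. For $q\in\mathcal P(\SSS)$ we set $W_I(y_I\vert x\vert q):=\sum_sq(s)W_I(y_I\vert x\vert s)$.

Finitely many independent, uniformly distributed messages are to be sent. Each has one \emph{source} and a nonempty set of \emph{destinations} among the other nodes. We call $(a,b)$ a \emph{demand} if some message has source $a$ and destination $b$. A set $G\subset\V$ \emph{separates} $(a,b)$ if $b\in G$ and $a\notin G$. Finally we fix a set $\D\subset\V$ containing no source. These are the nodes which have no randomness of any kind.

\begin{defn}
\begin{enumerate}
\item In a \emph{$\D$-code} of blocklength $n$, every node which is neither a source nor in $\D$ has a finite-valued private \emph{seed}. Seeds and messages are mutually independent. At time $t\in[1,n]$, each node sends a function of its own messages or seed and of its outputs before time $t$. After time $n$ each destination estimates the messages meant for it from its messages or seed and its outputs. The code is \emph{deterministic} if there are no seeds, as is the case when $\D$ consists of all non-sources.
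\item A \emph{random code} is a probability distribution on finitely many deterministic codes with the same blocklength and message sets.
\item The \emph{error} of a code is the probability that some estimate is wrong, maximized over the state sequences in $\SSS^n$. For a random code, the probability includes the choice of the component code.
\end{enumerate}
\end{defn}

A message with $M$ values has rate $(1/n)\log M$. The capacity region $\C(\D)$ is the closure of the set of rate vectors attained by $\D$-codes whose error tends to zero as $n\to\infty$. The region $\C_r$ is defined in the same way with random codes. Clearly $\C(\D)\subset\C_r$. Either region has nonempty interior exactly if all messages can have positive rates. Our problem is the following:
\begin{center}
\textit{Decide from $W$ whether $\C(\D)$ has nonempty interior, and find conditions under which $\C(\D)=\C_r$.}
\end{center}

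For $Q\subset\V$ and $x_Q\in\X_Q$, let $\SSS(x_Q)$ be the set of those $s$ for which there is a $y_Q$ with
\[
 W_Q(y_Q\vert x\vert s)=1\quad\text{for every }x\in\X\text{ extending }x_Q.
\]
In such a state, the outputs of $Q$ can be predicted from the inputs of $Q$. For $Q=\emptyset$ this set is all of $\SSS$.

\begin{defn}\label{defsymm}
Let $a\notin\D$ and $b\neq a$. The pair $(a,b)$ is \emph{$\D$-symmetrizable} if there are a set $G$ separating $(a,b)$, sets $A,B\subset G^c$ and $Q,Q'\subset\D$, and stochastic matrices
\[
 \sigma(s,y'_B\vert x'_B,x_Q),\qquad\sigma'(s,y_A\vert x_A,x'_{Q'})
\]
with the following properties.
\begin{enumerate}
\item $\sigma$ vanishes unless $s\in\SSS(x_Q)$, and $\sigma'$ vanishes unless $s\in\SSS(x'_{Q'})$.
\item For all $x,x'\in\X$ with $x_G=x'_G$ and all $y_A,y_G,y'_B$,
\begin{multline}\label{symm}
 \sum_s\sigma(s,y'_B\vert x'_B,x_Q)\,W_{A\cup G}(y_A,y_G\vert x\vert s)\\
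 =\sum_s\sigma'(s,y_A\vert x_A,x'_{Q'})\,W_{B\cup G}(y'_B,y_G\vert x'\vert s).
\end{multline}
\end{enumerate}
The sets $A,B,Q,Q'$ may be empty and may overlap.
\end{defn}

\begin{thm}\label{thmmain}
$\C(\D)$ has nonempty interior if and only if no demand is $\D$-symmetrizable. If a demand $(a,b)$ is $\D$-symmetrizable, then every $\D$-code in which a message from $a$ to $b$ has at least two values has error at least $1/4$.
\end{thm}

\begin{rem}\label{reminterp}
The two sides of \eqref{symm} describe two situations which the nodes in $G$ cannot tell apart. On the left, the nodes in $A$ are real and the jammer simulates a copy of the nodes in $B$, supplying their outputs $y'_B$ himself. He also predicts the inputs of the real nodes in $Q$. On the right the roles of $A$ and $B$ are exchanged.

For fixed $(x_A,x_G,x'_B)$, the left side depends only on the remaining coordinates of $x$, and the right side only on the remaining coordinates of $x'$. So both sides equal one stochastic matrix
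\begin{equation}\label{kernel}
 P^*(y_A,y_G,y'_B\vert x_A,x_G,x'_B).
\end{equation}
In particular, the real nodes outside $A\cup G$ are silenced on the left, and those outside $B\cup G$ on the right.
\end{rem}

\begin{rem}
For fixed $G,A,B,Q,Q'$, the conditions are linear in $(\sigma,\sigma')$. Thus $\D$-symmetrizability is decided by at most $20^m$ linear feasibility problems. If $\D=\emptyset$, then $Q=Q'=\emptyset$ and condition 1) is void.
\end{rem}

For random codes, only silencing remains. Call $I\subset\V$ \emph{blocked} if there is a $q\in\mathcal P(\SSS)$ such that $W_I(y_I\vert x\vert q)$ depends on $x$ only through $x_I$.

\begin{thm}\label{thmrand}
$\C_r$ has nonempty interior if and only if no demand is separated by a blocked set.
\end{thm}

Call $v_0\notin\D$ a \emph{root} if none of the pairs $(v_0,v)$ with $v\neq v_0$ is $\D$-symmetrizable.

\begin{thm}\label{thmdich}
Assume that the network has a root. If some demand is $\D$-symmetrizable, then $\C(\D)$ has empty interior. Otherwise $\C(\D)=\C_r$.
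\end{thm}

\begin{cor}\label{corconn}
If no set other than $\emptyset$ and $\V$ is blocked, then $\C(\emptyset)=\C_r$.
\end{cor}

\begin{rem}
By Theorem \ref{thmrand}, the hypothesis of Corollary \ref{corconn} says that random coding gives a positive rate from every node to every other node. No symmetrizability condition is left in such a network. If all nodes are sources, the corollary is a statement about deterministic codes.
\end{rem}

We also consider an \emph{informed jammer}. He knows all messages and seeds, and he chooses the state at time $t$ after seeing the inputs up to time $t$ and the outputs before time $t$. The error is then maximized over his randomized strategies. Call $G\subset\V$ \emph{confusable} if for all $x,x'\in\X$ with $x_G=x'_G$ there are $q,q'\in\mathcal P(\SSS)$ with
\begin{equation}\label{confus}
 W_G(\,\cdot\,\vert x\vert q)=W_G(\,\cdot\,\vert x'\vert q').
\end{equation}
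The next theorem extends the single-user criterion of Kiefer and Wolfowitz \cite{KW}.

\begin{thm}\label{thminf}
Against an informed jammer, all messages can have positive rates if and only if no demand is separated by a confusable set. In that case deterministic codes suffice, and the error tends to zero uniformly in the messages.
\end{thm}

\subsection{Related Coding Results}

We need two standard facts. The first is the elimination of correlation from \cite{A}, which is also used in \cite{J,WB}.

\begin{lem}\label{elim}
Let $\lambda>0$, let $n$ be sufficiently large and let $N\geq n^2$. Every random code with blocklength $n$ and error at most $\lambda$ has $N$ components, not necessarily distinct, whose uniform mixture has error at most $3\lambda$.
\end{lem}

\begin{proof}
Draw $N$ components independently and fix a state sequence. Their error probabilities $\xi_i\in[0,1]$ satisfy $\EE e^{\xi_i}\leq e^{(e-1)\lambda}$. Hence $\PP[\sum_i\xi_i>3\lambda N]\leq e^{-\lambda N}$. There are only $\lvert\SSS\rvert^n$ state sequences.
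\end{proof}

\begin{lem}\label{outer}
Let $K\geq4$ be a power of $2$. For large $N$ there is a linear code over $\mathbb F_K$ with length $N$, dimension $\lfloor N/10\rfloor$ and minimum distance greater than $N/4$, such that the coordinates of a uniformly chosen codeword are uniform and pairwise independent.
\end{lem}

\begin{proof}
Choose the generator matrix uniformly. Some nonzero message has a codeword of weight at most $N/4$ with probability at most $K^{N/10}2^NK^{-3N/4}$. Some two columns are linearly dependent with probability at most $N^2K^{1-\lfloor N/10\rfloor}$. Both bounds tend to zero.
\end{proof}

\section{The Direct Parts}\label{sect:ach}

In Subsections \ref{subs:prot}--\ref{subs:key} we construct a protocol of fixed length which transmits one symbol for all non-symmetrizable pairs at once. Subsection \ref{subs:pos} turns it into a code of positive rate. The remaining subsections prove the other direct parts.

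For arbitrary stochastic matrices $\sigma,\sigma'$ of the shape in Definition \ref{defsymm}, define the \emph{defect} as the largest of the following numbers: the absolute differences between the two sides of \eqref{symm}, and the entries which condition 1) requires to vanish. By compactness there is an $\eps>0$ such that the defect is at least $\eps$ for every pair which is not $\D$-symmetrizable and every choice of sets and matrices.

We use a small parameter $\eta>0$ and put
\[
 \theta:=\frac{\eta}{2\lvert\SSS\rvert\lvert\X\rvert}.
\]
The constants in all terms $O(\eta)$ depend only on $W$. We fix $\eta$ so small that the term $O(\eta)$ at the end of the proof of Lemma \ref{key} is less than $\eps$.

\subsection{Reporting Histories}\label{subs:prot}

The protocol has $5m$ rounds and integer parameters $K,\ell_1,\ldots,\ell_{5m}$. For each round $r$ we define a set $\HH_r$ of \emph{labels} and a set $\Omega_r$ of time slots. Every label $h$ has an \emph{owner} $v(h)\in\V$. Let $\HH_1:=\V\times[1,K]$, the owner being the first coordinate. Given $\HH_r$, put
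\[
 \Omega_r:=[1,\ell_r]\times\prod_{h\in\HH_r}\X_{v(h)},
\]
ordered arbitrarily. The set $\HH_{r+1}$ consists of all pairs $h=(h^-,w_h)$, where $h^-\in\HH_r$ and $w_h:\Omega_r\to\Y_{v(h^-)}$. We call $h^-$ the \emph{parent} of $h$ and set $v(h):=v(h^-)$. For $\F\subset\HH_{r+1}$ we write $w_\F:=(w_h)_{h\in\F}$.

The \emph{codeword} of $h\in\HH_r$ is the coordinate projection $c_h:\Omega_r\to\X_{v(h)}$. Node $v$ starts with a symbol $\kappa_v\in[1,K]$ and the label $h_{v,1}:=(v,\kappa_v)$. In round $r$ it sends $X_v:=c_{h_{v,r}}$, receives a word $Y_v:\Omega_r\to\Y_v$, and sets
\[
 h_{v,r+1}:=(h_{v,r},Y_v).
\]
The labels in $\T_r:=\{h_{v,r}:v\in\V\}$ are called \emph{true}. The states of round $r$ form a word $S:\Omega_r\to\SSS$. We suppress the round in $X,Y,S$.

An \emph{execution} consists of the symbols $\kappa_v$, a state sequence, and the output words of all rounds. Everything node $b$ knows at the end is contained in its final label $h_{b,5m+1}$.

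\subsection{The Lists of the Destination and of the Jammer}

Give $\Omega_r$ the uniform distribution. Words thereby become random variables, and in this subsection and the next two $\PP$ and $\EE$ refer to this distribution. The codewords $c_h$, $h\in\HH_r$, are uniform and mutually independent.

Identify each $\X_v$ with a cyclic group. A \emph{character} on $\Omega_r$ is a function $\chi=\prod_{h\in\HH_r}\chi_h(c_h)$, where $\chi_h$ is a character of $\X_{v(h)}$. Its \emph{support} is the set of $h$ with nontrivial $\chi_h$. The characters are orthonormal. We write $\hat f(\chi):=\EE[f\bar\chi]$.

If $U$ is a tuple of codewords with distinct labels, then
\begin{equation}\label{inversion}
 \EE[f\vert U]=\sum_\chi\hat f(\chi)\chi,
\end{equation}
where $\chi$ ranges over the characters supported on these labels. We only use tuples of at most $2m$ codewords, so the number of terms is bounded in terms of $W$. Let $U_0$ be a subtuple of $U$. Subtracting \eqref{inversion} for $U_0$ shows that
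\begin{equation}\label{drop}
 \EE[f\vert U]=\EE[f\vert U_0]+O(\eta)\quad\text{pointwise},
\end{equation}
provided that $\lvert\hat f(\chi)\rvert\leq\eta$ for every $\chi$ in \eqref{inversion} whose support is not contained in the labels of $U_0$.

Let $z$ be a word on $\Omega_r$ over any finite alphabet. Call $\chi$ \emph{$\tau$-heavy} for $z$ if $\lvert\EE[\one[z=\zeta]\bar\chi]\rvert\geq\tau$ for some letter $\zeta$. Let $\hv(z;d,\tau)$ be the union of the supports of those $\tau$-heavy characters whose support has at most $d$ elements. Bessel's inequality gives
\[
 \sum_\zeta\sum_\chi\bigl\lvert\EE[\one[z=\zeta]\bar\chi]\bigr\rvert^2\leq\sum_\zeta\PP[z=\zeta]=1,
\]
and therefore
\begin{equation}\label{bessel}
 \lvert\hv(z;d,\tau)\rvert\leq d/\tau^2.
\end{equation}

Fix a node $b$. We define lists $\LL_r,\J_r\subset\HH_r$ backwards in time. Start with $\LL_{5m+1}:=\{h_{b,5m+1}\}$ and $\J_{5m+1}:=\emptyset$, and put
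\begin{align*}
 \LL_r&:=\{h^-:h\in\LL_{r+1}\}\cup\bigcup_{\F\subset\LL_{r+1}}\hv(w_\F;2m,\eta),\\
 \J_r&:=\{h^-:h\in\J_{r+1}\}\cup\bigcup_{\F\subset\J_{r+1}}\hv((S,w_\F);3m,\theta).
\end{align*}
The unions include $\F=\emptyset$. Thus $b$ decodes reports from what it has heard itself and from what, according to later reports, other nodes have heard.

The lists $\LL_r$ depend only on the final label of $b$. The lists $\J_r$ depend only on the state sequence. By \eqref{bessel},
\[
 \lvert\J_r\rvert\leq\lvert\J_{r+1}\rvert+2^{\lvert\J_{r+1}\rvert}\,3m/\theta^2.
\]
So all $\lvert\J_r\rvert$ are bounded by a number $L$ which depends on $m$ and $\theta$, but not on $K$ or the $\ell_r$.

\subsection{Regular Executions}

\begin{defn}
An execution is \emph{regular} if it satisfies the following two conditions.
\begin{enumerate}
\item[(R1)] $h_{v,1}\notin\J_1$ for every $v\notin\D$.
\item[(R2)] For every round $r$, all $\F\subset\J_{r+1}$ and $I\subset\V$, and all letters $\zeta$ and $y_I$, the function
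\[
 f=\one[w_\F=\zeta]\bigl(\one[Y_I=y_I]-W_I(y_I\vert X\vert S)\bigr)
\]
satisfies $\lvert\hat f(\chi)\rvert\leq\eta/2$ for all characters $\chi$.
\end{enumerate}
\end{defn}

\begin{lem}\label{regular}
One can choose a power $K\geq4$ of $2$ and numbers $\ell_r$ with the following property. Let the $\kappa_v$, $v\notin\D$, be independent and uniform, and let $\kappa_v=1$ for $v\in\D$. Then for every state sequence, the execution is regular with probability at least $9/10$.
\end{lem}

\begin{proof}
Fix the state sequence. This fixes all lists $\J_r$ and all words $w_\F$ in (R2). Condition (R1) fails with probability at most $L/K$, so we take $K\geq20L$.

Condition on the $\kappa_v$ and on the rounds before round $r$. Then $X$ is fixed. Each $\hat f(\chi)$ in (R2) is an average of $\lvert\Omega_r\rvert\geq\ell_r$ independent centered terms of modulus at most $1$. By Chebyshev's inequality, its modulus exceeds $\eta/2$ with probability at most $4/(\eta^2\ell_r)$. The number of conditions in round $r$ is bounded in terms of $L$, $\lvert\HH_r\rvert$ and $W$, and this bound does not involve $\ell_r$. Choosing $\ell_1,\ell_2,\ldots$ in this order, we can make the failure probability of each round at most $1/(100m)$.
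\end{proof}

The next lemma says that the jammer can insert reports, but cannot make them depend on anything he does not know.

\begin{lem}\label{forge}
In a regular execution, $\LL_r\subset\T_r\cup\J_r$ for all $r\in[1,5m+1]$.
\end{lem}

\begin{proof}
This is clear for $r=5m+1$. Assume that it holds for $r+1$. Parents of labels in $\T_{r+1}\cup\J_{r+1}$ lie in $\T_r\cup\J_r$. It remains to consider a set $\F\subset\LL_{r+1}$ and a character $\chi$ which is $\eta$-heavy for $w_\F$ and has at most $2m$ labels in its support.

By the induction hypothesis, $\F$ consists of the true labels of some node set $I$ and of a set $\F_0\subset\J_{r+1}$. So $w_\F=(Y_I,w_{\F_0})$. By (R2) there are $\zeta$ and $y_I$ with
\[
 \bigl\lvert\EE\bigl[\one[w_{\F_0}=\zeta]\,W_I(y_I\vert X\vert S)\,\bar\chi\bigr]\bigr\rvert\geq\eta/2.
\]
Fourier expansion on the group $\X$ gives
\[
 W_I(y_I\vert X\vert S)=\sum_s\sum_\psi\alpha(s,\psi)\,\one[S=s]\,\psi,
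\]
where $\psi$ ranges over the $\lvert\X\rvert$ characters supported on $\T_r$ and $\lvert\alpha(s,\psi)\rvert\leq1$. Hence for some $s$ and $\psi$,
\[
 \bigl\lvert\EE\bigl[\one[S=s,w_{\F_0}=\zeta]\,\psi\bar\chi\bigr]\bigr\rvert\geq\theta.
\]
Thus $\chi\bar\psi$ is $\theta$-heavy for $(S,w_{\F_0})$. Its support has at most $3m$ elements and is therefore contained in $\J_r$. Every label in the support of $\chi$ which is not true also lies in the support of $\chi\bar\psi$.
\end{proof}

\subsection{From Two Executions to an Attack}\label{subs:key}

\begin{lem}\label{key}
Let $a\notin\D$ and $b\neq a$, and assume that $(a,b)$ is not $\D$-symmetrizable. Then any two regular executions with the same final label at $b$ have the same symbol $\kappa_a$.
\end{lem}

\begin{proof}
Mark the objects of the second execution with a prime and assume $\kappa_a\neq\kappa'_a$. The state sequences may differ, but the lists $\LL_r$ are the same. We construct matrices with defect $O(\eta)$.

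\emph{Step 1: choice of a round.} Put
\begin{align*}
 E_r&:=\{v:h_{v,r}\in\LL_r\},&E'_r&:=\{v:h'_{v,r}\in\LL_r\},\\
 Q_r&:=\{v:h_{v,r}\in\J_r\},&Q'_r&:=\{v:h'_{v,r}\in\J'_r\},\\
 \Gamma_r&:=\{v:h_{v,r}=h'_{v,r}\}.
\end{align*}
A label determines its parent, and the lists are closed under taking parents. So these five sequences of sets are non-increasing in $r$. The sum of their sizes is at most $5m$, and it is positive because $b\in\Gamma_r$. Hence there is an $r\leq5m$ such that none of them changes from $r$ to $r+1$. Fix this $r$ and drop it from the names of the five sets. Define
\[
 G:=E\cap\Gamma=E'\cap\Gamma,\quad A:=E\setminus\Gamma,\quad B:=E'\setminus\Gamma.
\]
Then $b\in G$, $a\notin G$ and $A,B\subset G^c$. By (R1) we have $Q\subset Q_1\subset\D$, and likewise $Q'\subset\D$.

All words below belong to round $r$. Since $G\subset\Gamma_{r+1}$, we have $X_G=X'_G$ and $Y_G=Y'_G$. Since $B\cap\Gamma_r=\emptyset$, the tuple
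\[
 U:=(X,X'_B)
\]
consists of codewords with distinct labels. It is therefore uniform on $\X\times\X_B$. Put $Z:=(Y_A,Y_G,Y'_B)$ and let
\begin{itemize}
\item $P^*$ be the conditional law of $Z$ given $(X_A,X_G,X'_B)$,
\item $\sigma$ be the conditional law of $(S,Y'_B)$ given $(X'_B,X_Q)$,
\item $\sigma'$ be the conditional law of $(S',Y_A)$ given $(X_A,X'_{Q'})$.
\end{itemize}

\emph{Step 2: the nodes outside $E$ are silent.} We have $Z=w_\F$ for
\[
 \F=\{h_{v,r+1}:v\in E\}\cup\{h'_{v,r+1}:v\in B\}\subset\LL_{r+1}.
\]
If $v\notin E$, then $h_{v,r}\notin\LL_r$. So no character of $U$ which involves such an $X_v$ is $\eta$-heavy for $Z$. By \eqref{drop}, for every $z=(y_A,y_G,y'_B)$,
\begin{equation}\label{step2}
 \PP[Z=z\vert U]=P^*(z\vert X_A,X_G,X'_B)+O(\eta).
\end{equation}

\emph{Step 3: the nodes in $B$ are simulated.} For $v\in B$, the label $h'_{v,r+1}$ lies in $\LL_{r+1}$ and is not true in the first execution. Lemma \ref{forge} gives
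\[
 \F_B:=\{h'_{v,r+1}:v\in B\}\subset\J_{r+1}.
\]
Note that $w_{\F_B}=Y'_B$. Apply (R2) with $\F_B$ and $I=E=A\cup G$. Together with \eqref{inversion} this yields
\begin{multline}\label{step3}
 \PP[Z=z\vert U]=\sum_sW_{A\cup G}(y_A,y_G\vert X\vert s)\\
 \times\PP[S=s,Y'_B=y'_B\vert U]+O(\eta).
\end{multline}
If $v\notin Q$, then $h_{v,r}\notin\J_r$. So no character of $U$ which involves such an $X_v$ is $\theta$-heavy for $(S,Y'_B)$. By \eqref{drop},
\begin{equation}\label{step3b}
 \PP[S=s,Y'_B=y'_B\vert U]=\sigma(s,y'_B\vert X'_B,X_Q)+O(\eta).
\end{equation}
Since $U$ takes every value in $\X\times\X_B$, equations \eqref{step2}--\eqref{step3b} show that the left side of \eqref{symm} equals $P^*(z\vert x_A,x_G,x'_B)+O(\eta)$ for all arguments.

Exchanging the two executions exchanges $A$ and $B$ and leaves $P^*$ unchanged, because $X_G=X'_G$ and $Y_G=Y'_G$. So the same estimate holds for the right side of \eqref{symm}.

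\emph{Step 4: the nodes in $Q$ are predictable.} The set $\F_Q:=\{h_{v,r+1}:v\in Q\}$ is contained in $\J_{r+1}$, and $w_{\F_Q}=Y_Q$. Condition (R2) with $\F_Q$, $I=Q$, $\zeta=y_Q$ and the trivial character gives
\begin{equation}\label{step4}
 \EE\bigl[\one[Y_Q=y_Q]\bigl(1-W_Q(y_Q\vert X\vert S)\bigr)\bigr]\leq\eta/2.
\end{equation}
Let $s\notin\SSS(x_Q)$. For every $y_Q$ there is an $x$ extending $x_Q$ with $W_Q(y_Q\vert x\vert s)<1$. The integrand in \eqref{step4} is nonnegative and $X$ is uniform, so
\[
 \PP[S=s,Y_Q=y_Q\vert X=x]=O(\eta).
\]
As in Step 3, no character of $X$ which involves an $X_v$ with $v\notin Q$ is $\theta$-heavy for $(S,Y_Q)$. By \eqref{drop} we may therefore replace the condition $X=x$ by $X_Q=x_Q$. Summing over $y_Q$ gives $\PP[S=s\vert X_Q=x_Q]=O(\eta)$. Finally $X'_B$ is uniform and independent of $X_Q$, so
\[
 \sigma(s,y'_B\vert x'_B,x_Q)\leq\lvert\X\rvert\,\PP[S=s\vert X_Q=x_Q]=O(\eta).
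\]
The same argument applies to $\sigma'$.

Thus the defect of $(\sigma,\sigma')$ is $O(\eta)$, which is less than $\eps$. This is a contradiction.
\end{proof}

\subsection{Positive Rates}\label{subs:pos}

\begin{lem}\label{universal}
There is a $\rho>0$ such that for all large $n$ there is a deterministic code of blocklength $n$ with the following property. Every node outside $\D$ holds an independent uniform string of at least $\rho n$ bits. With probability tending to $1$, uniformly in the state sequence, every node $b$ recovers the string of every $a\notin\D$ for which $(a,b)$ is not $\D$-symmetrizable.
\end{lem}

\begin{proof}
Fix the protocol of Lemma \ref{regular}. To estimate $\kappa_a$, node $b$ looks for a regular execution with the final label it has observed and outputs the symbol of $a$ in that execution. If there is none, it outputs $1$. By Lemma \ref{key}, the estimate is correct whenever the actual execution is regular.

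Identify $[1,K]$ with $\mathbb F_K$. Each node outside $\D$ encodes its string with the code of Lemma \ref{outer}. The protocol is run $N$ times, and the $i$-th coordinate of the codeword serves as $\kappa_v$ in the $i$-th run. For a fixed state sequence, the runs are pairwise independent and each is irregular with probability at most $1/10$. By Chebyshev's inequality, fewer than $N/8$ runs are irregular with probability $1-O(1/N)$. In that event minimum distance decoding recovers all required strings. The length of a run does not depend on $N$, so the rate is bounded away from zero. Other blocklengths are obtained by padding.
\end{proof}

Now assume that no demand is $\D$-symmetrizable. Each source divides its string among its messages, and the other nodes outside $\D$ use their seeds as strings. All messages then have positive rates. This proves the direct part of Theorem \ref{thmmain}.

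\subsection{Random Codes and Their Derandomization}

\begin{lem}\label{blocked}
Assume that \eqref{symm} holds with $Q=Q'=\emptyset$. Then $A$ and $B$ are blocked. If $A=B=\emptyset$, then $G$ is blocked.
\end{lem}

\begin{proof}
Fix $x'_B$ and put $q(s):=\sum_{y'_B}\sigma(s,y'_B\vert x'_B)$. Summing \eqref{symm} over $y_G$ and $y'_B$ gives
\[
 W_A(y_A\vert x\vert q)=\sum_s\sigma'(s,y_A\vert x_A).
\]
So $A$ is blocked, and by symmetry so is $B$. The last claim follows from \eqref{kernel}.
\end{proof}

For the direct part of Theorem \ref{thmrand}, add a node $o$ with no output and with a binary input which is copied noiselessly to all other nodes. The word sent by $o$ is a function of its seed. So an $\emptyset$-code for the enlarged network defines a random code for the original one.

Suppose that a demand $(a,b)$ is $\emptyset$-symmetrizable in the enlarged network. Since $b$ hears $x_o$ on the left of \eqref{symm} and $x'_o$ on the right, we must have $o\in G$. No nonempty set avoiding $o$ is blocked in the enlarged network. By Lemma \ref{blocked}, $A=B=\emptyset$, and $G\setminus\{o\}$ is a blocked set of the original network which separates $(a,b)$. If there is no such set for any demand, Theorem \ref{thmmain} provides positive rates.

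Next we prove that $\C_r\subset\C(\D)$ if there is a root $v_0$ and no demand is $\D$-symmetrizable. Take a random code with large blocklength $n$ and error at most $\lambda$. Precede it by the code of Lemma \ref{universal} with blocklength $O(\log n)$ and strings of at least $2\log n$ bits. Each source obtains its string by enlarging one of its messages, whose destinations all recover the string. The other nodes outside $\D$ use their seeds.

Every node recovers the string of $v_0$. By Lemma \ref{elim}, we can assign a component code to each value of this string so that the uniform mixture has error at most $3\lambda$. After the prefix, every node runs the component belonging to its estimate of the string. The result is a $\D$-code with error at most $3\lambda+o(1)$ and asymptotically unchanged rates. Together with Theorem \ref{thmmain}, this proves Theorem \ref{thmdich}.

Under the hypothesis of Corollary \ref{corconn}, Lemma \ref{blocked} shows that no pair is $\emptyset$-symmetrizable, because $A$, $B$ and $G$ are proper subsets of $\V$ and $G\neq\emptyset$. So every node is a root and Theorem \ref{thmdich} applies.

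\subsection{The Informed Jammer}

We use the protocol of Subsection \ref{subs:prot} with $K=4$. An execution is now called regular if it satisfies (R2) for $\F=\emptyset$. Under any informed strategy, the terms averaged in $\hat f(\chi)$ are martingale differences, since each state is chosen before the corresponding output. The second moment bound in Lemma \ref{regular} therefore remains valid. For suitable $\ell_r$, a run is regular with probability at least $9/10$, whatever the symbols and the past.

Take two regular executions with the same final label at $b$ and with $\kappa_a\neq\kappa'_a$. Choose $r$ with $\Gamma_r=\Gamma_{r+1}=:G$. This set separates $(a,b)$. In round $r$ we have $Y_G=Y'_G$, and $(X,X')$ is uniform on the pairs $(x,x')$ with $x_G=x'_G$. For such a pair, let $q$ and $q'$ be the conditional laws of $S$ and $S'$ given $(X,X')=(x,x')$. By (R2) and \eqref{inversion}, the conditional law of $Y_G$ is within $O(\eta)$ of both sides of \eqref{confus}. If $\eta$ is small enough, compactness implies that $G$ is confusable.

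So if no confusable set separates $(a,b)$, node $b$ recovers $\kappa_a$ in every regular run. Use the outer code of Lemma \ref{outer}. By Azuma's inequality, the probability of at least $N/8$ irregular runs tends to zero uniformly in the messages and the strategy. This proves the direct part of Theorem \ref{thminf}.

\section{Converses for Arbitrarily Varying Networks}\label{sect:conv}

Throughout this section, we consider a message with $M\geq2$ values, source $a$ and destination $b$.

\subsection{Coding Without Common Randomness}

Let $(a,b)$ be $\D$-symmetrizable and let a $\D$-code be given. Fix two values $j,j'$ of the message. We compare two experiments.

In the first experiment the real message is $j$. The jammer runs a private copy of the nodes in $B$. It has fresh independent messages and seeds, except that the message under consideration is set to $j'$ if $a\in B$. He also keeps track of the real nodes in $Q$. At each time he computes the input $x'_B$ of his copy and the real input $x_Q$, and he draws
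\[
 (s,y'_B)\sim\sigma(\,\cdot\,\vert x'_B,x_Q).
\]
He uses $s$ as the state and feeds $y'_B$ to his copy.

Since $s\in\SSS(x_Q)$, he knows the real output $y_Q$. The nodes in $Q$ have neither messages nor seeds, so he can compute their next inputs. The entire state sequence can thus be generated in advance, independently of the real messages, seeds and channel noise.

In the second experiment the real message is $j'$. The jammer uses $\sigma'$, keeps track of $Q'$, and simulates $A$, with message $j$ if $a\in A$.

Consider the histories of three groups of nodes. In the first experiment these are the real $A$, the real $G$ and the simulated $B$. In the second they are the simulated $A$, the real $G$ and the real $B$. The messages and seeds of the three groups have the same joint law in both experiments. Their inputs $(x_A,x_G,x'_B)$ are the same functions of their histories. By \eqref{symm}, given the whole past, their next outputs have the law \eqref{kernel} in both experiments. By induction on time, the histories have the same law, and so does the estimate made by $b\in G$.

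For $j\neq j'$, the probabilities that this estimate is wrong in the two experiments therefore sum to at least $1$. Average over independent uniform $j$ and $j'$. In each experiment the state sequence is then independent of the real message, so the averaged probability is at most the error of the code. Hence the error is at least
\[
 \frac12\Bigl(1-\frac1M\Bigr)\geq\frac14.
\]
This completes the proof of Theorem \ref{thmmain}. The argument remains valid if the sources have seeds as well.

\subsection{Random Coding}

Let a blocked set $G$ separate $(a,b)$, and draw the states independently from the corresponding $q$. For every component code, the law of the next outputs of $G$ given the past depends only on the inputs of $G$. By induction, the history of $G$ is independent of the message. So the error is at least $1-1/M$, and Theorem \ref{thmrand} is proved.

\subsection{The Informed Jammer}

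Let a confusable set $G$ separate $(a,b)$. For each pair $(x,x')$ with $x_G=x'_G$, fix $(q,q')$ as in \eqref{confus}. Suppose that the real message is $j$. The jammer runs a copy of the whole network with message $j'$ and with all other messages and seeds equal to the real ones.

If the real input is $x$ and the input of the copy is $x'$, he draws the state from $q$. After seeing the real output $y$, he draws the output $y'$ of the copy from $W(\,\cdot\,\vert x'\vert q')$ conditioned on $y'_G=y_G$. By induction $x_G=x'_G$ at all times, so this strategy is well defined.

By \eqref{confus}, the pair of executions has the same law if the primed one is real and the jammer uses $q'$ to simulate the unprimed one in the same way. As above, the error is at least $1/4$. This completes the proof of Theorem \ref{thminf}.

\section{Discussion and Conclusion}\label{sect:concl}

We first return to conferencing encoders. Consider $k$ senders, each with a message for one receiver $b$. The receiver has no input and observes the output of a channel $V(z\vert x\vert s)$, where $x=(x_1,\ldots,x_k)$. The senders are joined by an arbitrary directed graph of noiseless links with positive capacities. Call a set of senders \emph{closed} if no link enters it from outside.

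\begin{cor}\label{cormac}
The deterministic capacity region of this network has empty interior if and only if there are disjoint closed sets $F$ and $G_0$ with $G_0\neq[1,k]$, and a stochastic matrix $\tau(s\vert x_F)$, such that
\begin{equation}\label{macsymm}
 \sum_s\tau(s\vert x'_F)V(z\vert x\vert s)=\sum_s\tau(s\vert x_F)V(z\vert x'\vert s)
\end{equation}
for all $z$ and all $x,x'$ with $x_{G_0}=x'_{G_0}$.
\end{cor}

\begin{proof}
We apply Theorem \ref{thmmain} with $\D=\{b\}$. Since $b$ has no input, we may take $Q=Q'=\emptyset$. Given \eqref{macsymm}, choose $G=G_0\cup\{b\}$ and $A=B=F$, and let the jammer simulate the links inside $F$. This gives \eqref{symm} for any $a\notin G_0$.

Conversely, assume \eqref{symm}. The sets $A$ and $B$ are closed by Lemma \ref{blocked}. The set $G_0:=G\setminus\{b\}$ is closed because a link entering it could deliver different letters on the two sides of \eqref{symm}. Put $F:=A\cup B$. Fix all link inputs and sum over all link outputs. This gives \eqref{macsymm} with $\sigma$ on the left and $\sigma'$ on the right. Exchanging $x$ and $x'$ and adding shows that $\tau=(\sigma+\sigma')/2$ satisfies \eqref{macsymm}.
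\end{proof}

For $k=1$ this is the criterion of \cite{E,CN}. Without links, all sets are closed and $F$ can be enlarged to the complement of $G_0$. For $k=2$ one then obtains Gubner's three conditions, and thus the theorem of \cite{AC}.

With a link from sender $1$ to sender $2$, the set $\{2\}$ is no longer closed. What remains is joint symmetrizability in both inputs, as in \cite{WB}, and the case $G_0=\{1\}$, $F=\emptyset$, in which sender $2$ has rate zero even under random coding. This explains the effect of conferencing found in \cite{WB}. The jammer cannot simulate a node unless he can also simulate everything it hears.

A link can have this effect even if it is itself useless for transmitting messages.

\begin{ex}
Let two nodes be joined by one AVC in each direction, with separate states. Each AVC has a binary input $x$, a binary state $s$ and the integer output $x+s$. It is symmetrizable and has random coding capacity $1/2$. Neither node forms a blocked set. If each node has a message for the other, Corollary \ref{corconn} shows that deterministic codes achieve the rate pair $(1/2,1/2)$.
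\end{ex}

In Corollary \ref{cormac} the attack could be made symmetric by averaging. This is not possible in general, so the two different sets in Definition \ref{defsymm} are needed.

\begin{ex}
Let the nodes $a,b,c$ have binary inputs, let $a$ have no output, and let $\D=\emptyset$. The state is $(i,u)\in\{1,2\}\times\{0,1\}$, and
\begin{align*}
 y_b&=(x_a,u),&y_c&=(x_a,x_b)&&\text{if }i=1,\\
 y_b&=(u,x_c),&y_c&=(x_a,0)&&\text{if }i=2.
\end{align*}
Take $G=\{b\}$, $A=\{a\}$ and $B=\{a,c\}$. Let $\sigma$ choose $s=(1,x'_c)$ and $y'_c=(x'_a,0)$, and let $\sigma'$ choose $s=(2,x_a)$. Both sides of \eqref{symm} produce $y_b=(x_a,x'_c)$ and $y'_c=(x'_a,0)$. So $a$ cannot reach $b$.

There is no solution with $A=B$. Indeed $c\notin G$, because $c$ hears $a$. If $c\in A=B$, then $y_c$ must not depend on $x_b$, so both attacks use only $i=2$. The second component of $y_b$ is then $x_c$ on one side and $x'_c$ on the other. If $c\notin A=B$, then $c$ must be silenced, so both attacks use only $i=1$. The first component of $y_b$ is then $x_a$ on one side and $x'_a$ on the other. In particular no blocked set separates $(a,b)$, and random coding achieves a positive rate.
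\end{ex}

The root in Theorem \ref{thmdich} cannot be omitted. The following example is in the spirit of one in \cite{KK}.

\begin{ex}
Let there be noiseless binary links from $a$ to $b$ and from $c$ to $b$. In addition, $a$ sends a letter $x\in[1,4]$, and $c$ receives the set $\{x,s\}$ with $s\in[1,4]$. This AVC has random coding capacity at least $1$. So random codes achieve rate $2$ from $a$ to $b$, and deterministic codes achieve rate $1$.

Without common randomness, let the state sequence be the AVC input of an independent copy of $a$. The word sent by $c$ is then symmetric in the two copies. Together with the direct-link word of either copy, it determines the message of that copy with small error. Fano's inequality gives $2\log M\leq3n+o(n)$. The capacity is therefore positive and at most $3/2$, which is less than the random coding capacity.
\end{ex}

Theorem \ref{thmmain} also holds if the jammer must keep the state within one of several given subsets of $\SSS$ for the whole transmission. One then requires each of $\sigma$ and $\sigma'$ to be supported on one of these subsets, not necessarily the same. The proof is unchanged, since the matrices in Lemma \ref{key} only use states which occur in the two executions. This covers compound networks and a jammer who controls an unknown set of links without listening to them.

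Our results do not evaluate $\C_r$, a problem which contains the capacity of every ordinary memoryless network. The positive rate in Lemma \ref{universal} is extremely small, although this has no effect on Theorem \ref{thmdich}. The rounds of the protocol have very different lengths, so the proof does not extend to jammers with a cost constraint. That case remains open, as does the case of a jammer who observes only part of the network.

\end{document}
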